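# Classification of five dimensional manifolds of fibered type with finite cyclic fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed oriented 5-manifold is of fibered type if its fundamental group acts trivially on its second homotopy group. We classify these manifolds up to homotopy equivalence, homeomorphism and diffeomorphism for every finite cyclic fundamental group, and we show that no other finite group occurs when the second Betti number is at least two. For groups of even order the classification rests on a quadratic function on the set of spin$^c$ structures. As an application we classify the total spaces of circle bundles with nonzero Euler class over all simply connected 4-manifolds, which solves a problem pointed out by Huang. For the group of order two our result corrects a theorem of Hambleton and Su.

**Keywords:** 5-manifolds, circle bundles, homotopy classification, surgery, Reidemeister torsion, $\rho$-invariant

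**MSC:** 57R19, 57R65, 55P15, 57Q10, 57R90

## 1 Introduction

By the work of Smale [Sm] and Barden [Ba], a closed simply connected 5-manifold is determined by $H_2$ and $w_2$. The first examples beyond their theorem come from dimension four. Let $N$ be a closed simply connected oriented 4-manifold, let $\alpha\in H^2(N)$ be primitive, and let
$$S^1\longrightarrow W=W(N,c\alpha)\longrightarrow N$$
be the circle bundle with Euler class $c\alpha$. Then $\pi_1(W)\cong\mathbb Z/c$. Duan and Liang [DL] treated $c=1$, and Hambleton and Su [HS] treated $c=2$. Huang [Hu] observed that for other $c$ not even the homotopy classification was known, and studied the gauge groups of these manifolds instead.

Two further families have been classified. Quotients of $S^5$ by cyclic groups are covered by the theory of fake lens spaces, due to Wall [Wa] and to Macko and Wegner [MW]. Ottenburger [O1, O2] treated $N=S^2\times S^2$ with $c$ prime to $6$. He remarked that his method extends to other manifolds with torsion free $\pi_2$ under the same restriction on $c$.

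We solve the problem for all $N$ and all $c$, as part of a larger classification. Throughout, $M$ is a closed connected oriented 5-manifold, topological unless called smooth. As in [HS], we say that $M$ is of *fibered type* if $\pi_1(M)$ acts trivially on $\pi_2(M)$. Every $W$ is of fibered type.

**Theorem 1.1** (Section 2). *Let $M$ be of fibered type with finite fundamental group $\pi$. Then the torsion subgroup of $\pi_2(M)$ has order prime to $|\pi|$. If $b_2(M)\ge2$, then $\pi$ is cyclic.*

The example $S^2\times S^3/Q_8$ shows that the bound is sharp. From now on let $M$ and $M'$ be of fibered type with fundamental group $\mathbb Z/c$, where $c\geq2$, and put $m=b_2(M)+1$. Following [HS], we say that $M$ has *type I* if $\widetilde M$ is not spin, *type II* if $M$ is spin, and *type III* otherwise. Type III requires $c$ to be even.

A *polarization* of $M$ is a generator $x$ of the torsion subgroup of $H^2(M)$. It is the Bockstein of a unique class $\hat x\in H^1(M;\mathbb Z/c)$, which identifies $\pi_1(M)$ with $\mathbb Z/c$. A polarized manifold has a Reidemeister torsion $\Delta$, a signature invariant $\rho$, a Kirby–Siebenmann invariant $\mathrm{KS}\in\mathbb Z/(2,c)$, and a symmetric form
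$$b(y,z)=\langle\hat x\,y\,z,[M]\rangle\in\mathbb Z/c,\qquad y,z\in H^2(M).$$

When $c$ is even we refine $b$. In this case the set $\mathcal S(M)$ of spin$^c$ structures is nonempty. Given $\mathfrak s\in\mathcal S(M)$, choose a compact spin$^c$ manifold $Z$ bounding $(M,\mathfrak s)$ and a class $a\in H^2(Z)$ extending $x$. Let $\bar a\in H^2(Z,M;\mathbb Q)$ be the lift of $a$, and put
$$q(\mathfrak s)=\tfrac1{24}\big\langle\bar a\,\big(3(c_1+a)^2+a^2-p_1\big),[Z,M]\big\rangle\in\mathbb Q/\mathbb Z.\tag{1.1}$$
In type III exactly two structures have $c_1(\mathfrak s)=-x$. We call them *special*. For a special structure put
$$Q(y)=2c\,\big(q(\mathfrak s+y)-q(\mathfrak s)\big)\in\mathbb Z/2c .$$
If moreover $M$ is smooth, take $Z$ smooth and $a=-c_1$, and put
$$\xi(\mathfrak s)=\tfrac1{48}\langle\bar a\,(a^2-p_1),[Z,M]\rangle\in\mathbb Q/\mathbb Z .$$
An *isomorphism* $\mathcal S(M)\to\mathcal S(M')$ is a bijection which is affine over an isomorphism $(H^2(M),x)\to(H^2(M'),x')$ and commutes with $c_1$.

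**Theorem 1.2** (Section 4). *There is a homeomorphism $M\to M'$ preserving orientations and polarizations if and only if the following conditions hold.*

1. *$\widetilde M\cong\widetilde M'$, that is, the pairs $(\pi_2,w_2)$ are isomorphic.*
2. *The invariants $\Delta$, $\rho$ and $\mathrm{KS}$ agree.*
3. *If $c$ is odd, then $(H^2(M),x,b)\cong(H^2(M'),x',b')$. If $c$ is even, then some isomorphism $\mathcal S(M)\to\mathcal S(M')$ preserves $q$.*

*For smooth manifolds the same conditions characterize diffeomorphism, except that in type III the isomorphism must also preserve $\xi$ at one special structure.*

Since $2\xi=q$, a homeomorphism type contains at most two diffeomorphism types in type III, and at most one otherwise.

The homotopy classification is numerical. Choose generators $y_0=x,y_1,\dots,y_{m-1}$ of $H^2(M)$. Choose a symmetric integer matrix $\lambda$ with $\lambda_{ij}\equiv b(y_i,y_j)\pmod c$, and in type III also with $\lambda_{ii}\equiv Q(y_i)\pmod{2c}$. We call $\lambda$ a *matrix of $M$*. It gives the following invariants.

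- $d=\lambda_{00}$ is taken modulo $2c$ in type III, and modulo $c$ otherwise.
- $\delta=\det\lambda$ is taken modulo $2c$ if $c$ is even and the type is II or III, and modulo $c$ otherwise.
- If $4\mid c$ or the type is III, the Brown invariant $\beta\in\mathbb Z/8$ is defined by $\sum_{y\in\{0,1\}^m}i^{\lambda(y,y)}=2^{m/2}\exp(\pi i\beta/4)$.
- If $m=2$, then $e=\lambda_{01}$ is taken modulo $(c,d)$ and up to sign.

**Theorem 1.3** (Section 5). *The manifolds $M$ and $M'$ are homotopy equivalent if and only if $\widetilde M\cong\widetilde M'$, their types agree, and there is an integer $j$ prime to $c$ such that*
$$d'=j^3d,\qquad\delta'=j^{m+2}\delta,\qquad\beta'=(-1)^{(j-1)/2}\beta,\qquad e'=\pm j^2e ,$$
*each condition being imposed when its invariant is defined.*

*Every symmetric integer matrix with determinant prime to $c$ is a matrix of a smooth $M$ with torsion free $\pi_2$. For even $c$ the matrix determines the type. For odd $c$ one can take $M$ spin, and also non-spin if $m\geq2$.*

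For $m=1$ this contains the homotopy classification of five dimensional lens spaces. The decompositions of looped gauge groups in [Hu] depend on the manifold only through $c$, $m$ and the type, so they do not detect these invariants.

We return to $W=W(N,c\alpha)$. Here $m=b_2(N)$. Write $\sigma$ for the signature of $N$ and $d=\alpha^2\in\mathbb Z$. If $m=2$, let $e=\alpha\cdot y$ for a basis $\alpha,y$ of $H^2(N)$. For even $c$, the type of $W$ is II if $N$ is spin, III if $\alpha$ is characteristic, and I otherwise, and $\mathrm{KS}(W)=\mathrm{KS}(N)$. For odd $c$ the first two cases both give type II.

**Theorem 1.4** (Section 6). *Let $W=W(N,c\alpha)$ and $W'=W(N',c\alpha')$ have the same $m$ and the same type.*

1. *They are homotopy equivalent if and only if the congruences of Theorem 1.3 hold, with $\delta=(-1)^{(m-\sigma)/2}$ and $\beta=\sigma$.*
2. *For $c\geq5$, they are homeomorphic if and only if $\mathrm{KS}(W)=\mathrm{KS}(W')$, $(\sigma',d')=\pm(\sigma,d)$, and $e'\equiv\pm e \pmod{(c,d)}$ when $m=2$.*
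3. *For $c=3$, they are homeomorphic if and only if $|3\sigma-4d|=|3\sigma'-4d'|$.*
4. *For $c\in\{2,4\}$ and $m\geq4$, they are homeomorphic if and only if $\mathrm{KS}(W)=\mathrm{KS}(W')$ and the entries of Table 1 agree for one of the two orientations of $N'$.*

*If $N$ and $N'$ are smooth, then (2)–(4) also classify up to diffeomorphism, with the moduli in brackets.*

**Table 1.** Invariants of $W$ for $c=2$ and $c=4$

| Type | $c=2$ | $c=4$ |
|---|---|---|
| I | $d \bmod 2$ | $\sigma-2d$, and $d\bmod4$ |
| II | none | $\sigma-2d$, and the set $\{d,-3d\}\bmod16$ |
| III | $\sigma\bmod8$, and $\sigma+d\bmod16$ [$32$] | $\sigma-2d$, and $d\bmod32$ [$64$, unless $\sigma+3d\equiv8\bmod16$] |

For $c\in\{2,4\}$ and $m\le3$, Theorem 1.2 and formulas (2.2), (3.1) and (6.1) reduce the question to a finite check, which we do not tabulate. The column $c=2$ differs from [HS] in types I and III, and Remark 6.1 verifies both differences directly. We do not treat non-cyclic groups when $b_2\le1$, and we do not determine the range of $(\Delta,\rho)$.

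Like [HS] and [O2], we use bordism over the normal 2-type in the sense of Kreck [Kr]. The use of $\Delta$ and $\rho$ follows [Wa, §14E] and [O2]. For smooth manifolds, $q$ and $\xi$ are invariants of the kind introduced by Atiyah, Patodi and Singer [APS]. The function $q$ has an analogue in dimension three [DM], and $Q$ has one for non-orientable 4-manifolds [KKR]. The main new steps are to show that $q$ detects the relevant bordism groups, and to determine which part of it is homotopy invariant.

Section 2 describes the 2-type and proves Theorem 1.1. Section 3 studies $q$. Sections 4, 5 and 6 prove Theorems 1.2, 1.3 and 1.4 in turn. For transversality, smoothing theory and surgery in the topological category we rely on [KS, FQ].

## 2 Five manifolds of fibered type and their 2-types

In this section we determine the Postnikov 2-type $P$ of $M$ and recall the classical invariants. At first $\pi=\pi_1(M)$ is any finite group acting trivially on $A=\pi_2(M)$. Let $T$ be the torsion subgroup of $A$, and let $r=b_2(M)$ be the rank of $A$.

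### 2.1 The 2-type

The map $M\to P$ is 3-connected. By Poincaré duality, $\dim H^3(P;\mathbb F_p)\le\dim H^2(P;\mathbb F_p)$ for every prime $p$.

Consider the mod $p$ Serre spectral sequence of $K(A,2)\to P\to B\pi$. Put $h_i=\dim H^i(\pi;\mathbb F_p)$ and $\tau=\dim T/pT$. In degrees $0$ to $3$, the cohomology of the fibre has dimensions $1,0,r+\tau,\tau$. The classes of degree 3 are Bocksteins of classes of degree 2, so they transgress. Hence every nonzero differential leaving total degree 3 ends in $E^{4,0}$. If $\nu$ is the total rank of these differentials, the inequality above becomes
$$h_3+h_1(r+\tau)+\tau-\nu\le h_2+r+\tau .\tag{2.1}$$

**Lemma 2.1.** *The order of $T$ is prime to $|\pi|$.*

*Proof.* Let $p$ divide $|\pi|$. Passing to a cover, we may assume $\pi=\mathbb Z/p$. Then (2.1) gives $\tau\le\nu\le1$. By [Ba, LMP], the group $T$ has the form $T_0\oplus T_0$ or $T_0\oplus T_0\oplus\mathbb Z/2$, and the second form occurs only if $w_2w_3[\widetilde M]\ne0$. This number vanishes on a double cover. So $\tau$ is even, and hence zero. ∎

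Suppose now that $\pi=\mathbb Z/c$. Then $H^3(\pi;A)=0$ by the lemma, so
$$P=P_0\times K(T,2),\qquad P_0=K(\mathbb Z/c,1)\times K(\mathbb Z^{m-1},2).$$
Let $Y=(\mathbb CP^\infty)^m$ and $L=H^2(Y)$, and let $\alpha\in L$ be the first basis vector. We regard $P_0$ as the circle bundle of $c\alpha$ over $Y$. A *marking* of $M$ is an isomorphism $L/c\alpha\to H^2(M)$ sending $\alpha$ to $x$. It is induced by a map $M\to P_0$, which is unique up to homotopy.

Let $\Gamma\cong\mathbb Z^{m-1}\rtimes SL_{m-1}(\mathbb Z)$ be the stabilizer of $\alpha$ in $SL(L)$. We shall often use that $\Gamma$ maps onto the stabilizer of $\alpha$ in $SL(L/nL)$ for every $n$.

**Lemma 2.2.** *The form $b$ on $L/cL$ is nonsingular, and it determines the image of $[M]$ in $H_5(P_0)$.*

*Proof.* For $p\mid c$, multiplication by $\hat x$ is injective on $H^2(P;\mathbb F_p)=L/pL$, and $H^3(P;\mathbb F_p)$ injects into $H^3(M;\mathbb F_p)$. Poincaré duality gives the first claim. By the Künneth theorem, $H_5(P_0)$ is a free $\mathbb Z/c$-module whose dual is spanned by the classes $\hat xyz$. This gives the second. ∎

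*Proof of Theorem 1.1.* By Lemma 2.1 it remains to show that $r\le1$ when $\pi$ is not cyclic. Passing to a cover, we may assume that all proper subgroups of $\pi$ are cyclic. By [MM], $\pi$ is then $(\mathbb Z/p)^2$, or $Q_8$, or a non-abelian semidirect product $\mathbb Z/p\rtimes\mathbb Z/l^k$ with $p$ and $l$ distinct primes.

For $(\mathbb Z/p)^2$ we have $(h_1,h_2,h_3)=(2,3,4)$ and $H^3(\pi;\mathbb Z)=\mathbb Z/p$. All components of the $k$-invariant are multiples of one class, so $\nu\le h_1=2$. Then (2.1) gives $r\le1$.

For $Q_8$ and $p=2$ we have $(h_1,h_2,h_3)=(2,2,1)$ and $H^3(\pi;\mathbb Z)=0$. So $\nu=0$, and again $r\le1$.

In the last case let $M_1=\widetilde M/(\mathbb Z/p)$. Some deck transformation of $M_1\to M$ multiplies $\hat x$ and $x$ by a scalar different from $1$. It preserves the orientation and acts trivially on $H^2(M_1;\mathbb F_p)/\langle x\rangle$. Its fixed subspace in $H^2(M_1;\mathbb F_p)$ therefore has dimension $r$, and $b$ vanishes on this subspace. Since $b$ is nonsingular of rank $r+1$, we get $r\le1$. ∎

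### 2.2 Reidemeister torsion and the $\rho$-invariant

From now on $\pi=\mathbb Z/c$, and $t$ is the generator with $\hat x(t)=1$. The group $\pi$ acts trivially on $H_*(\widetilde M;\mathbb Q)$. So the chain complex of $\widetilde M$ becomes acyclic over $\mathbb Q[t]/(1+t+\dots+t^{c-1})$. Its torsion $\Delta$ is a unit of this ring, defined up to $\pm t^k$. Since $SK_1(\mathbb Z\pi)=0$, a homotopy equivalence is simple exactly when it preserves $\Delta$; see [Mi, §12] and [Wa, §14E].

Some multiple $nM$ bounds a manifold $U$ over $B\pi$. For $g\neq1$ one puts $\rho(g)=\frac1n\operatorname{Sign}(g,\widetilde U)$ [AS, Wa].

For the circle bundle of $c\alpha$ over any closed oriented 4-manifold $N$ we have
$$\Delta=(t-1)^{\chi(N)},\qquad\rho(t^k)=\pm\big(df^3+(\sigma-d)f\big),\qquad f=\frac{\zeta^k+1}{\zeta^k-1},\tag{2.2}$$
where $\zeta=\exp(2\pi i/c)$ and the sign is universal. The first formula follows by filtering by the cells of the base. The second is the $G$-signature theorem for the disc bundle of $\alpha$, since $\coth(z+\alpha)=f+(1-f^2)\alpha+(f^3-f)\alpha^2$ when $\coth z=f$. It also holds for topological $N$, because both sides are rational bordism invariants of $(N,\alpha)$.

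We use the following calculation of Wall and Bak, for which see [HT, MW]. For cyclic $\pi$ with trivial orientation character,
$$L_5^s(\mathbb Z\pi)=0,\quad\text{and $L_6^s(\mathbb Z\pi)$ is detected by the multisignature and the Arf invariant.}\tag{2.3}$$

## 3 Bordism and the quadratic function when $2\mid c$

In this section $c$ is even. We show that $q$, together with $\mathrm{KS}$ or $\xi$, detects bordism over $P_0$. We then find how $q$ changes under a homotopy equivalence.

For $w\in H^2(X;\mathbb Z/2)$, let $\Omega_n(X;w)$ denote the spin bordism of $X$ twisted by $w$, in either category. If $w$ is given as an integral class, a cycle is a spin$^c$ manifold over $X$ with $c_1=w$. A closed 4-manifold $V$ over $Y$ has a signature $\sigma_V$ and a form $\lambda_V(y,z)=\langle yz,[V]\rangle$ on $L$.

**Lemma 3.1.** *Let $v\in L$.*

1. *$\Omega_5(Y;v)=0$.*
2. *Classes in $\Omega_4(Y;v)$ are detected by $\lambda_V$, $\sigma_V$ and $\mathrm{KS}$. Every symmetric form with $\lambda(y,y)\equiv\lambda(y,v)\pmod2$ occurs.*
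3. *The signatures of the classes with $\lambda_V=0$ form the group $8\mathbb Z$, except in the smooth category with $v\in2L$, where they form $16\mathbb Z$.*

*Proof.* Rows $0$ to $5$ of the Atiyah–Hirzebruch spectral sequence have coefficients $\mathbb Z,\mathbb Z/2,\mathbb Z/2,0,\mathbb Z,0$. The last $\mathbb Z$ is generated by the $K3$ surface in the smooth case and by the $E_8$-manifold in the topological case. The differentials $d_2$ leaving rows $0$ and $1$ are dual to $Sq^2+v$, preceded in row $0$ by reduction mod 2 [Te].

We may assume that $v\bmod2$ is zero or a basis vector. The Künneth theorem then shows that $(H^*(Y;\mathbb F_2),Sq^2+v)$ is exact in positive degrees. Hence $E^3_{4,1}=0$, which proves (1).

The group $E^\infty_{4,0}=\ker d_2$ consists of the forms in (2). The group $E^3_{2,2}$ is $0$ if $v\in2L$, and is $\mathbb Z/2$ otherwise. In the latter case take $V=\mathbb CP^2\#9\overline{\mathbb CP}{}^2$, and map $L$ to $\mathbb Z\,c_1(V)$ so that $v$ goes to an odd multiple of $c_1(V)$. Then $\lambda_V=0$, $\sigma_V=-8$ and $\mathrm{KS}(V)=0$. So $V$ does not come from $E_{0,4}$, and it generates $E_{2,2}$. Claims (2) and (3) follow. ∎

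By (1), the fillings used in (1.1) exist. On a closed 6-manifold the expression (1.1) equals $\frac18\big((c_1+a)^2[V]-\sigma_V\big)$, where $V$ is dual to $a$. This is an integer, because $c_1+a$ is characteristic on $V$. So $q$ is well defined. The invariant $\xi$ is well defined because $(c_1^3-c_1p_1)/48$ is the index of the Dirac operator on a closed smooth spin$^c$ 6-manifold.

Mark $M$, choose $\mathfrak s$, lift $c_1(\mathfrak s)$ to $w\in L$, and put $v=w+\alpha$. We label the structure $\mathfrak s+y$ by $u=v+2y$. This identifies $\mathcal S(M)$ with $(v+2L)/2c\alpha$, in such a way that $c_1=u-\alpha$.

Choose a filling $Z$ over $(Y;w)$. The line bundle $c\alpha$ is trivialized on $M$. Extend the trivialization to a transverse section, with zero set $N$. We call $(\lambda,\sigma)=(\lambda_N,\sigma_N)$ a *presentation* of $M$, and put $d=\lambda(\alpha,\alpha)$. Removing a tubular neighbourhood of $N$ shows that $M$ is bordant over $(P_0;w)$ to the circle bundle of $c\alpha$ over $N$.

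For $a=\alpha$, the class $c\bar a$ is dual to $N$, and $p_1(Z)[N]=3\sigma+c^2d$. Therefore
$$q(u)=\frac{3\lambda(u,u)-3\sigma-(c^2-1)d}{24c},\qquad b\equiv\lambda\pmod c.\tag{3.1}$$
The second formula holds because the dual of $N$ reduces mod $c$ to the coboundary of $\hat x$; this fixes our sign convention for the Bockstein. That formula is valid for any oriented filling over $Y$, and also for odd $c$.

Since $w_2(N)\equiv w$, the class $w_2(M)$ is the characteristic vector of $b\bmod2$. Thus $\lambda$ is even in type II, $\alpha$ is characteristic in type III, and neither holds in type I. We use the same three names for 2-adic forms.

In type III we take $w=-\alpha$ and $v=0$. Then $Q(y)\equiv\lambda(y,y)\pmod{2c}$. Let $j$ be prime to $c$. Using the same $Z$ with $a=-c_1=j\alpha$ replaces $(x,Q)$ by $(jx,jQ)$. In particular, $j=1+c$ gives the other special structure for $x$.

**Proposition 3.2.** *Suppose that $q'-q$ is a constant $\kappa$ under an isomorphism $\mathcal S(M)\to\mathcal S(M')$. Use this isomorphism to match the markings and the structures $\mathfrak s$ and $\mathfrak s'$. Then $c\kappa=0$. If $\kappa=0$, then the following hold.*

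1. *If $\mathrm{KS}(M)=\mathrm{KS}(M')$, then $[M]=[M']$ in the topological group $\Omega_5(P_0;w)$. In type II the condition on $\mathrm{KS}$ is automatic.*
2. *Let $M$ and $M'$ be smooth. In type III suppose that $\mathfrak s$ is special and $\xi(\mathfrak s)=\xi(\mathfrak s')$. Then $[M]=[M']$ in the smooth group.*

*Proof.* We first describe how a presentation can be changed. The circle bundle of $\alpha$ over $Y$ is homotopy equivalent to $(\mathbb CP^\infty)^{m-1}$. By Lemma 3.1(1) and the Gysin sequence, every $V\in\Omega_4(Y;v)$ is dual to $\alpha$ in a closed 6-manifold over $(Y;w)$. Adding this closed manifold to a filling changes $\lambda$ by $c\lambda_V$. If $\lambda_V=0$, it changes $\sigma$ by $c\sigma_V$.

Put $\lambda'-\lambda=c\mu$. By (3.1), the constancy of $q'-q$ says that $\mu(y,y+v)\in2\mathbb Z$ for all $y$. Hence $\mu$ is integral, and it is of the form $\lambda_V$ by Lemma 3.1(2). So we may assume $\lambda'=\lambda$. Then $8\mid\sigma'-\sigma$ by Lemma 3.1(3), and $\kappa=(\sigma-\sigma')/8c$. Thus $c\kappa=0$.

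Suppose $\kappa=0$, so that $\sigma'-\sigma=8ck$ for an integer $k$. In the smooth case of type III we have $\xi(\mathfrak s')-\xi(\mathfrak s)=-k/2$, so $k$ is even. By Lemma 3.1(3), in every case we may now arrange $\sigma'=\sigma$ as well.

The number $\langle\hat x\,\mathrm{KS},[M]\rangle\in\mathbb Z/2$ detects $\mathrm{KS}(M)$. It is a bordism invariant over $P_0$, and it equals $\mathrm{KS}(N)$. In type II the manifold $N$ is spin, so this number is $\sigma/8$. Hence $N$ and $N'$ are bordant over $(Y;w)$ by Lemma 3.1(2). The circle bundle of $c\alpha$ over a bordism shows that $[M]=[M']$. ∎

Recall from [KS, KT] that there is a 6-connected map
$$(k,\ell):G/Top\to K(\mathbb Z/2,2)\times K(\mathbb Z,4).$$
The class $8\ell$ measures the change of signature under a normal map of 4-manifolds. The class $\ell+k^2\bmod2$ measures the change of $\mathrm{KS}$.

**Lemma 3.3.** *Let $M'\to M$ be a homotopy equivalence preserving orientations and polarizations, with normal invariant $(k,\ell)$. Then for some isomorphism $\mathcal S(M)\to\mathcal S(M')$ we have*
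$$q'-q=\pm\tfrac1c\langle\hat x\ell,[M]\rangle .$$
*Every pair $(k,\ell)\in H^2(M;\mathbb Z/2)\oplus H^4(M)$ occurs in this way.*

*Proof.* The last claim follows from (2.3).

We have $\Omega_5(Y\times K(\mathbb Z,4);w)=0$, by Lemma 3.1(1) and the vanishing of the stable group $\pi_5^s(K(\mathbb Z,4))$. So we can choose a filling $Z$ over which $\ell$ extends. The class $k$ extends because it comes from $L$. Hence the normal invariant extends over $Z$.

We obtain a degree one normal map $Z'\to Z$ extending the homotopy equivalence, and $w_2(Z')\equiv w$. Let $N'$ be the transverse preimage of $N$. Then $\lambda'=\lambda$ and $\sigma'-\sigma=\pm8\langle\ell,[N]\rangle$. Since $\langle\ell,[N]\rangle\equiv\langle\hat x\ell,[M]\rangle\pmod c$, the lemma follows from (3.1). ∎

## 4 Homeomorphism and diffeomorphism types of $M$

In this section $c$ is arbitrary. We use Barden's theorem at the primes not dividing $c$, and bordism over $P_0$ at the remaining primes.

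Barden [Ba, §2] proved two facts about closed simply connected smooth 5-manifolds. The pair $(H_2,w_2)$ determines the oriented diffeomorphism type. Moreover, every isomorphism of $H_2$ preserving $w_2$ and the linking form is induced by an orientation preserving diffeomorphism. Both facts apply to topological manifolds, since simply connected 5-manifolds are smoothable.

We call markings of $M$ and $M'$ *compatible* if some isomorphism $\theta:\pi_2(M')\to\pi_2(M)$ preserves $w_2$ and the linking form, and agrees with the markings modulo torsion.

**Lemma 4.1.** *Suppose that $\widetilde M\cong\widetilde M'$, and that $b=b'$ for given markings. If $c$ is even, these markings are compatible. If $c$ is odd, they can be made compatible without changing $b$ or $b'$.*

*Proof.* An oriented diffeomorphism of the universal covers defines $\theta$ on the torsion subgroups. Choose complements to the torsion, lying in $\ker w_2$ if $w_2|_T\ne0$, and identify them by the markings. The resulting $\theta$ preserves the linking form, and it preserves $w_2$ if $w_2|_T\neq0$.

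If $w_2|_T=0$, we need the markings to match the two classes $w_2$. For even $c$ this follows from $b=b'$. For odd $c$ it can be arranged, because the level $c$ congruence subgroup of $SL_{m-1}(\mathbb Z)$ is transitive on the nonzero vectors mod 2. ∎

We say that marked manifolds are *bordant at $c$* if they represent the same class in $\Omega_5(P_0;w)$ when $c$ is even, or in $\Omega^{SO}_5(P_0)[\frac12]$ when $c$ is odd. The latter group is the same in both categories.

**Proposition 4.2.** *Suppose that $M$ and $M'$ are compatibly marked and bordant at $c$. Then there is a homotopy equivalence between them preserving orientations and polarizations. If $\Delta$ and $\rho$ also agree, there is such a homeomorphism, or such a diffeomorphism in the smooth category.*

*Proof.* Lift the markings to 3-connected maps $M\to P\leftarrow M'$ which differ by $\theta$ on $\pi_2$. One class $w\in H^2(P;\mathbb Z/2)$ pulls back to both Stiefel–Whitney classes. We claim that $[M]=[M']$ in $\Omega_5(P;w)$.

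At a prime dividing $c$, this is the hypothesis, because $P\to P_0$ is a homology equivalence there. At any other prime, the transfer to $\Omega_5(K(A,2);w)$ is injective. Indeed, its composite with the projection is multiplication by $c$ on the $E^2$-term of the spectral sequence. The transfers of our two classes are $[\widetilde M]$ and $[\widetilde M']$, and these agree because $\theta$ is induced by a diffeomorphism. This proves the claim.

Let $B$ be the normal 2-type defined by $(P,w)$. Choose a $B$-bordism $U$ from $M$ to $M'$, and make $U\to B$ 3-connected by surgery. Then the pair $(U,M')$ is 2-connected. By duality, $H^{i}(U,M)=0$ for $i\geq4$, with all local coefficients. The fibre of $M\to B$ is 2-connected. So obstruction theory gives a retraction $U\to M$ over $B$.

This retraction is covered by a map of stable normal bundles, and it defines a degree one normal map $U\to M\times[0,1]$. Its restriction $h:M'\to M$ has degree one and is an isomorphism on $\pi_1$ and $\pi_2$. By Poincaré duality in the universal covers, $h$ is a homotopy equivalence.

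If the torsions $\Delta$ agree, then $h$ is simple. The normal map then has a surgery obstruction in $L_6^s(\mathbb Z\pi)$, whose multisignature is $\operatorname{Sign}(\,\cdot\,,\widetilde U)$. This character is $\pm(\rho'-\rho)$ away from the identity. It vanishes at the identity because the intersection form is skew. The Arf invariant can be changed by connected sum with a framed $S^3\times S^3$. If $\rho=\rho'$, then (2.3) lets us turn $U$ into an $s$-cobordism, and the $s$-cobordism theorem completes the proof. ∎

**Lemma 4.3.** *Let $c$ be odd and $b=b'$. Then $[M']-[M]=k[S^1\times K3]$ in $\Omega_5^{SO}(P_0)[\frac12]$ for some integer $k$, where $S^1$ represents $t$. If also $\rho=\rho'$, this difference vanishes.*

*Proof.* The group is an extension of $H_5(P_0)$ by a quotient of $H_1(P_0;\Omega_4^{SO}[\frac12])=\mathbb Z/c$, which is generated by $S^1\times K3$. So the first claim follows from Lemma 2.2.

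Suppose $\rho=\rho'$. By (2.2), for some $n$ the function $2^nkf$ is the restriction of a virtual character to $\pi\setminus\{1\}$. Hence $2^nk(z+1)$ is divisible by $z-1$ in $\mathbb Z[z]/(1+z+\dots+z^{c-1})$. Putting $z=1$ gives $c\mid 2^{n+1}k$, so $c\mid k$. ∎

*Proof of Theorem 1.2.* The conditions are necessary, since they concern invariants of the manifolds. Conversely, use the isomorphism in (3) to match the markings. Then $b=b'$; for even $c$ this holds because $b/c$ is the second difference of $q$, by (3.1). By Lemma 4.1 we may take the markings to be compatible. The manifolds are bordant at $c$ by Lemma 4.3 or Proposition 3.2. Now apply Proposition 4.2. ∎

The same tools give a criterion for homotopy equivalence.

**Proposition 4.4.** *Let $\widetilde M\cong\widetilde M'$. Suppose that $c$ is odd and $(H^2(M),x,b)\cong(H^2(M'),x',b')$, or that $c$ is even and $q'-q$ is constant under some isomorphism. Then $M\simeq M'$.*

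*Proof.* Choose compatible markings as above. By Proposition 4.2, it suffices to replace $M$ by a homotopy equivalent manifold which is bordant at $c$ to $M'$.

For odd $c$, take a neighbourhood $S^1\times D^4$ of a circle representing $t$, and replace it by $S^1\times(D^4\#\,kK3)$. This gives a degree one normal map to $M$ and adds $k[S^1\times K3]$ to the bordism class. By (2.3) the map is normally bordant to a homotopy equivalence. Take $k$ as in Lemma 4.3.

For even $c$, the constant lies in $\frac1c\mathbb Z/\mathbb Z$ by Proposition 3.2. It can therefore be removed by a choice of $\ell$ in Lemma 3.3. In types I and III the form $b\bmod2$ is odd, so some $k\in H^2(M;\mathbb Z/2)$ has $k^2\neq0$. Thus we can also make the invariants $\mathrm{KS}$ agree. In all three types Proposition 3.2(1) now applies. ∎

## 5 Homotopy types of $M$

In this section we reduce Proposition 4.4 to the numbers $d,\delta,\beta,e$, and then realize them.

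### 5.1 Forms with a distinguished vector

A unimodular form over $\mathbb Z_p$ is determined by its rank and its determinant modulo squares, together with its parity and its oddity $\omega$ when $p=2$ [CS, Chapter 15]. Here $\omega\in\mathbb Z/8$ is the norm of a characteristic vector. Checking on blocks of rank one and two gives
$$\beta=\omega\ \text{ if }\delta\equiv\pm1\pmod 8,\qquad\beta=\omega+4\ \text{ if }\delta\equiv\pm3\pmod8.\tag{5.1}$$

The next lemma is a local form of Witt's extension theorem. We give the proof because we need its splitting and the determinant of the isometry.

**Lemma 5.1.** *Let $\lambda$ and $\lambda'$ be isometric unimodular forms on $L\otimes\mathbb Z_p$ with $\lambda(\alpha,\alpha)=\lambda'(\alpha,\alpha)=d$, and of the same type if $p=2$. Then there is an isometry $g$ from $\lambda$ to $\lambda'$ fixing $\alpha$.*

*If $m\geq2$, the sign of $\det g$ can be changed, unless $m=2$ and $d\in2p\mathbb Z_p$. In that case $e\equiv e'\det g\pmod d$.*

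*Proof.* For each form we split off a unimodular sublattice $\Pi$ containing $\alpha$, so that the two pairs $(\Pi,\alpha)$ are isometric. For $p=2$, the complement $\Pi^\perp$ will be odd exactly in type I. The two complements then have the same invariants, so they are isometric.

If $p\nmid d$, take $\Pi=\mathbb Z_p\alpha$. Otherwise let $\Pi$ be spanned by $\alpha$ and a vector $z$ with $\lambda(\alpha,z)=1$, and put $n=\lambda(z,z)$. For $p=2$ the number $n$ is odd in type III, and we choose it even in the other types. We must arrange $n=n'$.

Replacing $z$ by $z+s(\alpha-dz)$ adds $(1-dn)(2s-ds^2)$ to $n$. By Hensel's lemma this takes every value in $2\mathbb Z_p$, unless $p=2$ and $d\equiv2\pmod4$. In that case it takes every value in $4\mathbb Z_2$.

So assume $p=2$, $d\equiv2$ and $n'\equiv n+2\pmod4$. If one of the complements contains a vector of norm $2$ mod $4$, add it to the corresponding $z$. If not, each complement is $0$, or $\langle a\rangle$, or $\langle a,a'\rangle$ with $4\mid a+a'$. In the last two cases the type is I and $\Pi$ is even. The complement then has oddity $\omega$, and its determinant mod 8 is $\omega$ or $\omega-1$ respectively. Hence in all three cases $dn-1\equiv dn'-1\pmod8$, a contradiction.

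If $\Pi^\perp\ne0$, it contains a vector whose norm is a unit or twice a unit. Reflection in this vector changes the sign of $\det g$. If $m=2$, $p=2$ and $d\equiv2\pmod4$, use minus the reflection in $\alpha$. The last congruence holds because $g$ is triangular. ∎

The invariants $d,\delta,\beta,e$ do not depend on the choice of matrix, once the polarization and the special structure are fixed. Only the value of $\delta$ modulo $2c$ needs comment. For even $c$,
$$\det(\lambda+c\mu)\equiv\delta\Big(1+c\sum_i(\lambda^{-1})_{ii}\,\mu_{ii}\Big)\pmod{2c}.$$
The sum is even, because $\lambda^{-1}$ has even diagonal in type II and $\mu$ has even diagonal in type III.

**Lemma 5.2.** *Suppose that $M$ and $M'$ have the same $m$, the same type, and the same invariants $d,\delta,\beta,e$. Then some isomorphism $(H^2(M),x)\to(H^2(M'),x')$ preserves $b$, and also $Q$ in type III.*

*Proof.* Choose matrices with $\lambda_{00}=\lambda'_{00}=d$. If $m=2$, choose them so that $e\equiv e'\pmod{(c,d)}$. For each $p\mid c$ we find a matrix $g_p$ over $\mathbb Z_p$ which fixes $\alpha$, carries $\lambda$ to $\lambda'$ modulo $c$, and has $\det g_p\equiv1\pmod c$. In type III, $g_2$ will be an isometry. Any $g\in\Gamma$ congruent to all the $g_p$ modulo $c$ then proves the lemma.

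Suppose first that $p=2$, $c\equiv2\pmod4$, and the type is I or II. Nonsingular forms over $\mathbb F_2$ are determined by rank and parity. So the splittings $\Pi\perp\Pi^\perp$ give an isometry mod 2 fixing $\alpha$, and this suffices.

In every other case we claim that $\delta/\delta'$ is a square in $\mathbb Z_p$ congruent to $1$ modulo $2c$, possibly after changing $\lambda$ modulo $c$.

- For odd $p$ this is immediate. It is also immediate for $p=2$ in types II and III when $4\mid c$.
- For $p=2$ in type I with $4\mid c$, diagonalize $\Pi^\perp$ and multiply one diagonal entry by $\delta'/\delta$. This makes $\delta=\delta'$, and it preserves $d$, $\beta$ and $\lambda\bmod c$.
- For $p=2$ in type III with $c\equiv2\pmod4$, both oddities equal $d$. Then (5.1) gives $\delta\equiv\pm\delta'\pmod8$. The sign is positive, since $\delta\equiv\delta'\pmod4$.

By the claim and (5.1), the two $p$-adic forms are isometric. Lemma 5.1 gives $g_p$ with $(\det g_p)^2=\delta/\delta'$, and so $\det g_p\equiv\pm1\pmod c$. The sign is positive if $m=1$. It can be made positive in all other cases, unless $m=2$ and $d\in2p\mathbb Z_p$. In that case $e$ is a unit. The congruence $e\equiv e'\det g_p$ then forces the positive sign if $p$ is odd or $4\mid c$. If $p=2$ and $c\equiv2\pmod4$, the two signs coincide. ∎

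Outside type III, the function $q$ modulo constants carries no more information than $b$.

**Lemma 5.3.** *Let $c$ be even, and let $M$ and $M'$ be marked manifolds of type I or II with $b=b'$. Then $q'-q$ is constant under some isomorphism $\mathcal S(M)\to\mathcal S(M')$. In type II with $m\geq4$, the isomorphism can be chosen to match any two given structures with $c_1=0$.*

*Proof.* Choose structures with the same $w$, taking $w=0$ in type II. Choose presentations, and write $\lambda'=\lambda+c\mu$. By (3.1),
$$q'(v+2y)-q(v+2y)=\text{const}+\tfrac12\mu(y,y+v).$$
We now work mod 2 and write $y\cdot z$ for $\lambda(y,z)$. The function $\mu(y,y+v)$ is linear in $y$ and vanishes at $v$. So it equals $y\cdot s$ for a vector $s$ with $s\cdot v=0$. We must remove $s$.

Let $z$ and $z'$ satisfy $z'\cdot\alpha=z'\cdot z=0$. The map $\psi(y)=(y\cdot z')z$ kills $\alpha$ and has trace zero. Hence $1+c\psi\pmod{2c}$ lifts to some $g\in\Gamma$. Composing with $u\mapsto gu$ adds $\psi y_1\cdot y_2+y_1\cdot\psi y_2$ to $\mu(y_1,y_2)$. So it adds
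$$(z\cdot v)z'+(z'\cdot v)z$$
to $s$.

In type I the vectors $\alpha$ and $v$ are independent. Choose $z'\perp\alpha$ with $z'\cdot v=1$. Then $z'\cdot z'=1$, and the choice $z=s+(s\cdot z')z'$ removes $s$.

In type II we have $v=\alpha$. If $s\ne0,\alpha$, take $z'=s$ and choose $z\perp s$ with $z\cdot\alpha=1$. If $s=\alpha$ and $m\geq4$, write $\alpha$ as a sum of two other vectors of $\alpha^\perp$ and apply this twice. These maps all fix the structure $u=\alpha$. If $s=\alpha$ and $m=2$, compose instead with $u\mapsto u+c\alpha$. This changes $q'$ by a constant plus $\frac12\,y\cdot\alpha$. ∎

*Proof of the classification in Theorem 1.3.* Replacing $x$ by $jx$ multiplies $b$ and $Q$ by $j$. So it replaces $\lambda$ by $jJ\lambda J$, where $J=\operatorname{diag}(j,1,\dots,1)$. This transforms the four invariants as in the theorem. Changing the special structure is the case $j=1+c$. Reversing the orientation replaces $\lambda$ by $-\lambda$, which has the same effect on the invariants as $j=-1$.

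A homotopy equivalence preserving orientations and polarizations preserves $b$, the type and $(\pi_2,w_2)$. By Lemma 3.3 it preserves $Q$ for suitable special structures. This proves necessity.

For sufficiency we may assume $j=1$, and we apply Lemma 5.2. If $c$ is even, we obtain an isomorphism with $q'-q$ constant. This follows from Lemma 5.3 in types I and II, and from the definition of $Q$ in type III. Proposition 4.4 completes the proof. ∎

### 5.2 Realization of the invariants

*Proof of the remaining part of Theorem 1.3.* Let $\lambda$ be a form on $L$ with determinant prime to $c$. If $c$ is odd, we first change $\lambda$ modulo $c$ so that it is nonsingular mod 2. We take its reduction of type III to get a spin manifold, or of type I to get a non-spin one. In all cases $\lambda^{-1}$ is now defined on $L^*/2cL^*$.

We claim that $\lambda^{-1}$ has a basis of determinant one in which it is tridiagonal, with all entries next to the diagonal equal to $1$. It suffices to prove this modulo a prime power. There the form is an orthogonal sum of blocks $\langle a\rangle$ and, at the prime 2, even blocks $\left(\begin{smallmatrix}*&1\\1&*\end{smallmatrix}\right)$. Each block has a basis of this shape with any prescribed determinant. To the first vector of each block, add the vector of the preceding block that is dual to its last basis vector. The new basis has the required form.

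Lift this basis to $L^*$, and lift the matrix to an integer matrix $\Lambda$ of the same shape. Then $\Lambda$ is the intersection form of a linear plumbing $N^\circ$ of disc bundles over 2-spheres, with $H^2(N^\circ)=L$. Its boundary is a lens space whose fundamental group has order $D=|\det\Lambda|$, prime to $2c$. After applying an element of $SL(L)$ congruent to $1$ mod $2c$, we may assume that $\alpha$ generates $H^2(\partial N^\circ)$.

Cone off the boundary to obtain an orbifold, and let $M$ be the circle bundle of the orbifold line bundle $c\alpha$. The local group acts freely on the fibre, so $M$ is a smooth manifold. Removing the exceptional fibre does not change $\pi_1$, $\pi_2$ or $H^2$. Hence $M$ is of fibered type, with $\pi_1=\mathbb Z/c$, $\pi_2=\mathbb Z^{m-1}$ and $H^2=L/c\alpha$. Its class $w_2$ is the image of the characteristic vector of $\lambda$.

The disc bundle has one singular point. Replace a cone neighbourhood of it by a spin$^c$ manifold $Z_1$ over $Y$ bounding its link, using Lemma 3.1(1). The form associated with this filling of $M$ is $\Lambda^{-1}+c\nu$, where
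$$\nu(y,z)=\langle\alpha yz,[Z_1,\partial Z_1]\rangle\in\mathbb Z[1/D].$$
So $b\equiv\lambda\pmod c$.

If $c$ is even and the type is III, then $w_2(Z_1)=\alpha$. The link is a mod 2 homology sphere, so Wu's formula gives $Sq^2(\alpha y)=\alpha^2y$. Thus $\alpha y^2\equiv0\pmod 2$, and $\nu(y,y)$ is even. Hence $Q(y)\equiv\lambda(y,y)\pmod{2c}$ as well. ∎

## 6 Applications to circle bundles over 4-manifolds

In this section we prove Theorem 1.4. We orient $W$ as the boundary of the disc bundle and polarize it by $\alpha$. With the disc bundle as filling, the intersection form $\lambda$ of $N$ is a matrix of $W$. For even $c$, the pair $(\lambda,\sigma)$ is a presentation. In type III the two special structures extend over the disc bundle with $a=-c_1=j\alpha$, for $j=1$ and $j=1-c$. Their invariants are
$$\xi=\frac{j\big((j^2-c^2)d-3\sigma\big)}{48c}.\tag{6.1}$$

*Proof of Theorem 1.4.* Part (1) is Theorem 1.3, since $\beta=\omega=\sigma$ for an integral unimodular form.

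A homeomorphism $W\to W'$ sends $t$ to some power $t'^{\,j}$. By (2.2), we then have $|\zeta^j-1|^{m+2}=|\zeta-1|^{m+2}$, so $j\equiv\pm1\pmod c$. Replacing $\alpha'$ by $-\alpha'$ reverses both the orientation and the polarization of $W'$, and changes none of the listed invariants. Reversing $N'$ reverses only the orientation of $W'$, and negates $(\sigma',d')$. So it suffices to classify up to maps preserving orientations and polarizations.

The invariants $\Delta$ and $\widetilde W$ already agree, and we assume that the invariants $\mathrm{KS}$ do. In (2.2) we have $f^2=-\cot^2(\pi k/c)$. Hence $\rho$ is equivalent to the pair $(\sigma,d)$ if $c\geq5$, to $\sigma-2d$ if $c=4$, and to $3\sigma-4d$ if $c=3$. It vanishes if $c=2$. This and the invariance of $e$ prove necessity in (2) and (3).

*Odd $c$.* By Theorem 1.2 and Lemma 5.2, it remains to compare $d$, $\delta$ and $e$. For $c\geq5$ they agree by hypothesis. For $c=3$, the number $3\sigma-4d$ determines $d\bmod3$ and $\sigma\bmod4$, and hence $\delta$. Moreover $e$ is a unit modulo $(3,d)$, so it is unique up to sign.

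*Even $c\geq6$.* The forms $\lambda$ and $\lambda'$ have the same rank, signature and parity. So they are isometric over every $\mathbb Z_p$. For $p\mid c$, Lemma 5.1 gives isometries $g_p$ fixing $\alpha$, with $\det g_p=\pm1$. As in Lemma 5.2 we can make every determinant equal to $1$, except possibly when
$$p=2,\qquad m=2,\qquad4\mid d,\qquad c\equiv2\pmod4 .$$
If all determinants are $1$, choose $g\in\Gamma$ congruent to every $g_p$ modulo $8c$. By (3.1) and (6.1), the map $u\mapsto gu$ preserves $q$, and in type III it preserves $\xi$ at $u=0$. So Theorem 1.2 applies.

In the exceptional case the type is II or III. If $\det g_2=-1$, precompose $g_2$ with $\operatorname{diag}(1,-1)$, and then choose $g$ as before. For $u=u_0\alpha+u_1y$, this changes the 2-adic norm of $u$ by $-4u_0u_1e$, which matters only modulo 16. In type III both $u_0$ and $u_1$ are even, so nothing changes. In type II, $u_0$ is odd and $u_1$ is even, so the change is $4u_1\bmod16$. The translation $u\mapsto u+c\alpha$ makes the same change at 2 and has no effect on $q$ at odd primes. Composing with it gives an isomorphism preserving $q$.

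*$c\in\{2,4\}$, type I.* The entries of Table 1 are necessary, since they come from $\rho$ and $b$. If they agree, then so do $d$, $\delta$ and $\beta$. Lemmas 5.2 and 5.3 and Proposition 3.2 give an isomorphism for which $q'-q$ is a constant in $\frac1c\mathbb Z/\mathbb Z$. It remains to find an automorphism of $\mathcal S(W)$ which adds an odd multiple of $1/c$ to $q$.

Work mod 2. Choose $z\perp\alpha$ with $z\cdot v=1$, so that $z\cdot z=1$. Since $m\geq4$, there is a vector $z_2\ne0,v$ orthogonal to $\alpha$ and $v$. Choose $z_1\perp v$ with $z_1\cdot z_2=1$. The map
$$\psi(y)=(y\cdot z)z+(y\cdot z_2)z_1$$
kills $\alpha$ and has trace zero. It satisfies $\psi y\cdot v=y\cdot\psi v$ and $\psi v\cdot v=1$. Lift $1+4\psi\pmod8$ to $g=1+4\Psi\in\Gamma$. Then
$$q(gu)-q(u)=\frac{\lambda(\Psi u,u)+2\lambda(\Psi u,\Psi u)}{c}.$$
The numerator is odd, and it is constant modulo 4 on $v+2L$, as required.

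*$c\in\{2,4\}$, type II.* The structures with $c_1=0$ are $u=\alpha$ and $u=(1+c)\alpha$, and the set of values of $q$ on them is an invariant. For $c=2$ both values are $-\sigma/16$, which is determined by $\mathrm{KS}$. For $c=4$ put $R=\sigma-2d$. The values are then $-(R+6d)/32$ and $-(R-18d)/32$. This gives the entries of Table 1.

Conversely, these entries determine $d$, $\delta$ and $\beta$. Lemmas 5.2 and 5.3 give an isomorphism with $q'-q$ constant which matches two structures having the same value of $q$. So the constant is zero.

*$c\in\{2,4\}$, type III.* An isomorphism preserving $q$ exists exactly when, for some choice of special structures, the triples $(H^2,x,Q)$ are isomorphic and the values of $q$ at these structures agree. We fix the structure $u=0$ on $W'$. Note that $d\equiv\sigma\pmod8$.

For $c=2$, the two special structures of $W$ have
$$(\beta,q,\xi)=\pm\Big(\sigma,\ -\frac{\sigma+d}{16},\ -\frac{\sigma+d}{32}\Big).$$
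By Lemma 5.2, $\beta$ determines $Q$. This gives the entry of the table.

For $c=4$, the structure $u=0$ has $q=-(R+7d)/32$ and $\xi=-(R+7d)/64$. Matching it requires $d'\equiv d$ modulo 32, or modulo 64 in the smooth case. This also suffices, by Lemma 5.2.

The other special structure has determinant invariant $5^m\delta\bmod8$. So it can be matched only when $m$ is even, and then $d$ is even too. In that case it has the same numerical invariants and the same value of $q$ as the first. By (6.1), its invariant $\xi$ is larger by $(\sigma+3d)/16$. This gives the last entry and completes the proof. ∎

**Remark 6.1.** Theorem 3.1 of [HS], in the numbering of the arXiv version, concerns smooth manifolds with $c=2$ and torsion free $H_2$. It states that the type, the rank and the Pin bordism class of a characteristic submanifold are a complete set of invariants. Our results agree with this in type II. In types III and I they do not, and both differences can be checked without surgery.

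In type III the invariant $\pm\beta$ must be added. Consider
$$N_1=3\,\mathbb CP^2,\quad\alpha_1=(1,1,1),\qquad N_2=\mathbb CP^2\#2\,\overline{\mathbb CP}{}^2,\quad\alpha_2=(3,1,1).$$
The invariant $\xi$ is a homomorphism on $\Omega_5(B\mathbb Z/2;x)\cong\Omega_4^{Pin^+}\cong\mathbb Z/16$, with value $\pm1/16$ on $\mathbb RP^5$. By (6.1), the Pin$^+$ class of a circle bundle is therefore $\pm(\sigma+d)/2$. Goodman [Go] obtained this formula up to an undetermined sign in one term.

Both examples have $m=3$ and Pin$^+$ class $\pm3$. However, the function $Q(y)=y^2\bmod4$ has one zero on $H^2(N_1;\mathbb Z/2)$ and three zeros on $H^2(N_2;\mathbb Z/2)$. So the two total spaces are not diffeomorphic.

In type I the Pin$^c$ class depends on the chosen structure. The manifolds $X^5(0)$ and $X^5(2)$ of [HS] are the sums of two copies of $\mathbb RP^5$ along a circle, formed with the two framings. Let $S^1$ act linearly on $\mathbb CP^2$ with a fixed line and an isolated fixed point. The tangent representation is nontrivial in $\pi_1SO(4)$ along the line, and trivial at the point. So the diffeomorphism $(z,s)\mapsto(sz,s)$ of $\mathbb CP^2\times S^1$ changes exactly one of the two framings in
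$$\mathbb RP^5\,\sharp_{S^1}(\mathbb CP^2\times S^1)\,\sharp_{S^1}\mathbb RP^5 .$$
Hence $X^5(0)\,\sharp_{S^1}(\mathbb CP^2\times S^1)$ and $X^5(2)\,\sharp_{S^1}(\mathbb CP^2\times S^1)$ are diffeomorphic, although [HS] lists them as distinct.
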